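# Sharp size dependence of the two-port impedance in one-dimensional and quasi-one-dimensional Aubry-André-Harper circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the extreme values of the mode-resolved two-port impedance in an Aubry-André-Harper circuit of $N$ nodes. In the conducting phase the largest impedance of a bulk mode is of order $2^{\log^*N}/N$, where $\log^*$ is the iterated logarithm. In the insulating phase the smallest impedance of any mode is of order $2^{-\log^*N}$. Both laws are proved for every Diophantine frequency, every phase and every nonzero, noncritical modulation strength. They also hold for the peak intensities of the tight-binding eigenstates, and they extend to the two-stranded ladder.

---

The Aubry-André-Harper (AAH) chain [1] is the standard one-dimensional model with a localization transition. For Diophantine frequencies, its spectrum is pure point above the critical coupling for almost every phase [2], and absolutely continuous below it for every phase [3]. Recent preprints treat the localization threshold for arbitrary frequencies and phases [4]. Jitomirskaya and Liu showed that localized states carry a hierarchy of mirror-image peaks [5], and Ge, You and Zhou described the growth of extended solutions [6]. Localization away from resonant sites is also known in finite volume (see, e.g., [7]). These works control spectral types and rates of decay or growth. To our knowledge, they do not fix the height of the normalized modes of a finite chain up to a constant factor.

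That height is what a circuit probes. The admittance matrix of an LC network can reproduce a tight-binding Hamiltonian [8], and impedance measurements have been applied to Fibonacci circuits [9]. Ganguly and Maiti [10] designed AAH circuits and proposed the two-port impedance of each mode as a measure of localization. For $N=100$ they found numerically that it jumps from small to large values at the critical modulation. Here we ask how small and how large it can be, for all modes and all large $N$.

The main results are: (i) bounds for every mode on both sides of the transition, edge modes included; (ii) a proof that the factor $2^{\log^*N}$ in these bounds is attained at every phase, so that the expected uniform orders $1/N$ and $1$ are both false; and (iii) the exact worst-case contrast between the coexisting families of modes in the ladder.

The tight-binding Hamiltonian is
$$(H^\lambda_\theta u)(n)=u(n+1)+u(n-1)+2\lambda\cos 2\pi(\theta+n\alpha)\,u(n),\qquad\lambda>0 .$$
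We assume that, for some $\gamma>0$ and integer $\tau\ge1$,
$$\|k\alpha\|_{\mathbb T}\ge\gamma|k|^{-\tau}\qquad(k\neq0),\tag{1}$$
where $\|\cdot\|_{\mathbb T}$ is the distance to $\mathbb Z$. This includes the golden mean used in [10]. Let $\Sigma=\Sigma_\lambda$ be the spectrum, $S(y)$ the one-step transfer matrix at phase $y$, $S_n$ its $n$-step product, and $L(E)$ the Lyapunov exponent. The restriction $H_N$ to $[1,N]$ has real normalized eigenvectors $\psi_p$ with eigenvalues $E_p$.

In the circuit of [10], neighboring nodes are joined by a capacitor $C_H$, and node $n$ is grounded through $C_0+W\cos(2\pi\alpha n+\phi)$. Grounded inductors cancel the diagonal contribution of the coupling capacitors at the working frequency $\omega$. Kirchhoff's law gives the admittance matrix
$$\mathcal J=i\omega(C_0-C_HH_N),\qquad \lambda=\frac{W}{2C_H},\qquad\theta=\frac{\phi}{2\pi}+\frac12 .$$
We fix an offset $C_0>W+2C_H$. If $\mathcal J_p$ are the eigenvalues of $\mathcal J$, the two-port impedance is $Z_{nm}=\sum_p|\psi_p(n)-\psi_p(m)|^2/\mathcal J_p$. Following [10], we consider one mode at a time, fix one port at node 1 and maximize over the other:
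$$Z_p=|\mathcal J_p|^{-1}\max_m|\psi_p(1)-\psi_p(m)|^2 .$$
Below, $c$ and $C$ are positive constants that depend on $\alpha$ and the circuit elements, but never on $N$, the phase or the mode. For $N\ge5$,
$$Z_p\asymp\|\psi_p\|_\infty^2 .\tag{2}$$
The upper bound is clear. For the lower bound put $\delta=\max_m|\psi_p(1)-\psi_p(m)|$, and let $V_n$ be the potential. The eigenvalue equation gives $|2+V_n-E_p||\psi_p(1)|\le C\delta$ for $n=2,3,4$. These three values of $V_n$ are never all equal, so their spread is at least $c$ uniformly in $\theta$. Hence $\|\psi_p\|_\infty\le|\psi_p(1)|+\delta\le C\delta$.

We first treat the chain. Let $\log^*t$ be the number of times the logarithm must be applied to $t$ to reach a value at most 1.

**Theorem 1.** *Let $0<W<2C_H$ and $\ell_p=\min\{N,1/L(E_p)\}$. For all $N\ge N_0$ and all phases:*

*(a) every mode satisfies $c/\ell_p\le Z_p\le C\,2^{\log^*\ell_p}/\ell_p$;*

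*(b) all but $C\log N$ modes are bulk modes, meaning $\ell_p=N$;*

*(c) at least $cN/\log N$ bulk modes satisfy $Z_p\ge c\,2^{\log^*N}/N$.*

**Theorem 2.** *Let $W>2C_H$. For all $N\ge N_0$ and all phases:*

*(a) every mode satisfies $Z_p\ge c\,2^{-\log^*N}$;*

*(b) at least $cN/\log N$ modes satisfy $Z_p\le C\,2^{-\log^*N}$.*

By (2), it suffices to prove these statements for $\|\psi_p\|_\infty^2$. We use the following known facts.

- **(F1)** Any $m$ consecutive points of an $\alpha$-orbit have discrepancy at most $Cm^{-c}$ [11].
- **(F2)** $\Sigma_{1/\lambda}=\Sigma_\lambda/\lambda$. An energy with a nonzero polynomially bounded solution lies in $\Sigma$. For each $E\in\Sigma$, some phase has a real solution with $u(0)=1=\sup|u|$ [3].
- **(F3)** $L$ is continuous, $L\ge\log\lambda$, and $L=0$ on $\Sigma$ if $\lambda<1$ [12]. Uniformly in the phase and in bounded $E$, we have $\|S_n\|\le e^{nL(E)+o(n)}$ [3], and $L(E)\ge c\operatorname{dist}(E,\Sigma)$ by the Combes–Thomas estimate.
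- **(F4)** For $\lambda<1$, the gap of $\Sigma$ with label $k\ne0$ has length at most $Ce^{-c|k|}$ [13, Theorem 1.1].

Three elementary observations will recur. Write $e(t)=e^{2\pi it}$ and $[u]_J=(|J|^{-1}\sum_{n\in J}|u(n)|^2)^{1/2}$ for an integer interval $J$. First, if $\xi_1,\dots,\xi_\nu$ are $\delta$-separated modulo 1, summing geometric series gives
$$\Big[\sum_i a_ie(n\xi_i)\Big]_J^2=\Big(1+O\Big(\frac{\nu}{\delta|J|}\Big)\Big)\sum_i|a_i|^2 .\tag{3}$$
Second, direct substitution gives Aubry duality. For finitely supported $\Psi$, put $U(y)=\sum_k\Psi(k)e(ky)$ and $w(n)=e(nx)U(y+n\alpha)$. Then
$$\|(H^\lambda_y-E)w\|_\infty\le\lambda\,\|(H^{1/\lambda}_x-E/\lambda)\Psi\|_1 .\tag{4}$$
Third, for fixed $a>0$ and $\kappa\ge1$, iterating $g(t)=\lceil(a\log t)^\kappa\rceil$ brings $t$ below a fixed constant within $\log^*t$ steps. This holds because $g(s^{2\kappa})\le(\log s)^{2\kappa}$ for large $s$.

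We begin on the insulating side. The next two lemmas adapt Jitomirskaya's interpolation method [2].

**Lemma 1.** *Let $P$ be a trigonometric polynomial of degree at most $k$. Let $X$ consist of $2k+1$ integers that form at most three intervals and lie in an interval of length $\ell$. Then, for every $y$,*
$$\max|P|\le e^{o(k)}\ell^{2\tau}\max_{n\in X}|P(y+n\alpha)| .$$

*Proof.* Take $m\le2k+1$ consecutive points $z_n=e(y+n\alpha)$ and any $z$ on the unit circle. Koksma's inequality and (F1) show that $\sum_n\max\{\log|z-z_n|,-\log m\}=o(k)$. The truncation alters $O(m^{1-c})$ terms. By (1), each of these except the nearest changes by $O(\log m)$. So $\sum_n\log|z-z_n|$, with the nearest point omitted, is $o(k)$.

Apply Lagrange's formula to $z^kP$, a polynomial of degree at most $2k$. Each numerator is at most $e^{o(k)}$. In each denominator, the nearest nodes of the two other intervals contribute at least $c\ell^{-2\tau}$, and the remaining factors at least $e^{-o(k)}$. ∎

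**Lemma 2.** *Let $\lambda>1$ and $|E|\le2+2\lambda$. There is $c_0>0$ such that the following holds for all large $k$. Let $I$ be an interval with $|I|\le e^{c_0k}$, and let $u$ be a solution with $|u|\le1$ within distance $k$ of $I$. Then $I$ does not contain three sites, pairwise at least $k$ apart, at which $|u|\ge e^{-c_0k}$. In particular, all such sites are covered by two intervals of length $k$.*

*Proof.* The determinant $P_m$ of $E-H$ on $m$ consecutive sites is a trigonometric polynomial of degree $m$ in the phase. The entries of $S_k$ are such determinants, up to sign. So $\max|P_m|\ge\frac12e^{kL}$ for some $m\in\{k-2,k-1,k\}$.

Let $[a,b]$ have $m$ sites and contain $n\in I$ at distance at least $k/7$ from both ends. Cramer's rule and (F3) give
$$|P_{[a,b]}|\,|u(n)|\le|P_{[n+1,b]}|\,|u(a-1)|+|P_{[a,n-1]}|\,|u(b+1)|\le e^{6kL/7+o(k)} .$$
Each large site supplies $5k/7-O(1)$ consecutive values of $a$. Three separated sites supply more than $2m+1$ values in total. Lemma 1 then yields
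$$\tfrac12e^{kL}\le e^{6kL/7+(1+2\tau)c_0k+o(k)},$$
which is false if $(1+2\tau)c_0<\frac17\log\lambda$. ∎

Suppose now that $u(0)=1$ and $|u|\le1$ on $[-10k,10k]$. By Lemma 2 we can cut $u$ on each side between two adjacent sites where $|u|<e^{-c_0k}$. This gives a truncation $\Psi$ with
$$\operatorname{supp}\Psi\subset[-9k,9k],\qquad\Psi(0)=1,\qquad\|(H-E)\Psi\|_1\le4e^{-c_0k}.\tag{5}$$

*Proof of Theorem 2(a).* Let $u=\psi_p/\|\psi_p\|_\infty$, continued as a solution with $u(0)=u(N+1)=0$. Put $g(k)=\lceil\log^2k\rceil$. Let $G(k)$ be the largest value of $\sum_Iu^2$ over intervals $I\subset[1,N]$ with $|I|\le k$ at distance at least $g(k)$ from $\{0,N+1\}$. For large $k$, Lemma 2 at scale $g(k)$ gives
$$G(k)\le2G(g(k))+ke^{-2c_0g(k)}\le 2G(g(k))+1 .$$

Set $n_0=N$ and $n_{i+1}=g(n_i)$, and stop at the first index $s$ at which $n_s$ is below a large constant. Then $s\le\log^*N$ and $G(n_i)\le C2^{s-i}$. The sites whose distance from $\{0,N+1\}$ lies in $[n_{i+1},n_i)$ form at most two intervals admissible for $G(n_i)$. Hence
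$$\|\psi_p\|_\infty^{-2}=\sum_{n=1}^Nu(n)^2\le2\sum_{i<s}G(n_i)+2n_s\le C2^{\log^*N}.\qquad∎$$

Next we turn to the conducting side, so that $\lambda<1$ and $|E|\le4$. Lemma 3 is a weak form of the almost reducibility theorem of Avila and Jitomirskaya [3], and we prove it by their scheme. We write $\|\cdot\|_h$ for the supremum on $|\operatorname{Im}y|<h$.

**Lemma 3.** *Let $\varepsilon$ be small and $\operatorname{dist}(E,\Sigma)\le\varepsilon^6$. With $h=|\log\varepsilon|^{-C}$, there are an analytic $B:\mathbb T\to SL(2,\mathbb C)$ and $R=\operatorname{diag}(e(\rho),e(-\rho))$, with $\rho$ real, such that*
$$\|B\|_h\le\varepsilon^{-2},\qquad\|B(\cdot+\alpha)^{-1}SB-R\|_h\le\varepsilon .$$

*Proof.* First let $E\in\Sigma$. Take the bounded dual solution from (F2), with phase $\rho$, and truncate it as in (5). By (4), the vector $\vec U(y)=(U(y),e(-\rho)U(y-\alpha))^T$ satisfies
$$S(y)\vec U(y)=e(\rho)\vec U(y+\alpha)+O(e^{-c_0k}),\qquad1\le\max|U|\le Ck .$$
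The error is a trigonometric polynomial of degree $O(k)$, so this also holds in the strip of width $1/k$.

Let $\nu=\min|\vec U|$ on the real axis. Suppose $|\vec U(y)|\le e^{-\delta k}$ for some fixed $0<\delta<c_0$. Since $L(E)=0$, (F3) gives $|U(y+n\alpha)|\le e^{-\delta k+o(k)}$ for $0\le n\le18k$. By Lemma 1 this contradicts $\max|U|\ge1$. Thus $\nu\ge e^{-o(k)}$.

Let $B$ have columns $\vec U$ and $(-\bar U_2,\bar U_1)^T/|\vec U|^2$, where $U_1,U_2$ are the components of $\vec U$. Then $\det B=1$, $\|B\|\le Ck/\nu$, and
$$B(y+\alpha)^{-1}S(y)B(y)=\begin{pmatrix}e(\rho)&O(k^2/\nu^2)\\0&e(-\rho)\end{pmatrix}+O\big((k/\nu)^Ce^{-c_0k}\big).\tag{6}$$
Choosing $k=\lceil4c_0^{-1}\log n\rceil$ in (6) shows that $\|S_n\|\le Cn^2$.

This improves the bound on $\nu$. By Bernstein's inequality, $|\vec U|\ge1/2$ on an interval of length $c/k$. By (F1), every orbit reaches this interval within $k^C$ steps. Therefore $\nu\ge k^{-C}$, and $B$ and (6) extend to a strip of width $k^{-C}$.

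Finally take $k=\lceil\log^2\varepsilon\rceil$ and replace $B$ by $B\operatorname{diag}(\varepsilon^{-1},\varepsilon)$. The total error is then at most $\varepsilon/2$. Changing $E$ by $\varepsilon^6$ adds at most $\varepsilon^2$. ∎

Two consequences, with $d=\operatorname{dist}(E,\Sigma)$ and $T$ large, are
$$L(E)\le Cd^{1/6},\qquad\qquad\|S_n\|\le3T^4\quad\text{if }0\le n\le T\text{ and }d\le T^{-6}.\tag{7}$$

**Lemma 4.** *Let $\ell$ be large, $\ell L(E)\le7$ and $I=[0,\ell-1]$. At any phase, every solution satisfies $u=f_1+f_2+O(\ell^{-10}[u]_I)$ on $I$, where*
$$f_i(n)=e^{\sigma_in}e(n\xi_i)\sum_{|k|\le D}a_{ik}e(kn\alpha).$$
*Here $D\le(\log\ell)^C$, the $\xi_i$ are real, and $\sigma_{1,2}=\pm L(E)+O(\ell^{-10})$.*

*Proof.* By (F3), Lemma 3 applies with $\varepsilon=\ell^{-1/7}$. Put $D=\lceil h^{-1}\log^2\ell\rceil$. We use a fixed number of the usual KAM steps [14].

Suppose $\|2\rho-k\alpha\|_{\mathbb T}<\varepsilon^{1/4}$ for some $0<|k|\le D$. Then replace $B$ by $B\operatorname{diag}(e(ky),1)$, replace $h$ by $1/D$, and recompute $D$. Norms change by bounded factors, and the two diagonal entries of the new $R$ differ by $O(\varepsilon^{1/4})$. Whether or not this step is needed, (1) now gives
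$$|e(k\alpha)R_{aa}-R_{bb}|\ge\varepsilon^{1/4}\qquad(0<|k|\le D,\ a,b\in\{1,2\}).$$

Write the conjugated matrix as $A+F(y)$, with $A$ constant and $\|A-R\|+\|F\|_h=O(\varepsilon)$. The equation
$$Y(y+\alpha)A-AY(y)=\sum_{0<|k|\le D}\hat F_ke(ky)$$
has a solution with $\|Y\|_h\le CD\varepsilon^{-1/4}\|F\|_h$. Conjugating by $1+Y$ replaces $A$ by $A+\hat F_0$. On a strip of half the width, the new error is at most $\varepsilon^{1/2}\|F\|_h+O(e^{-c\log^2\ell})$. After a fixed number of steps, $\|F\|=O(\ell^{-100})$ and $\|B^{\pm1}\|\le\ell$. Moving $A$ by at most $\ell^{-100}$, we may assume that it has distinct eigenvalues, with $|\mu_1|\ge|\mu_2|$.

The function $\log|\det(A+F)|$ has mean zero, so $\log|\mu_1\mu_2|=O(\ell^{-100})$. A unitary triangularization and a diagonal rescaling turn $A+F$ into $\operatorname{diag}(\mu_1,\mu_2)+O(\ell^{-50})$. Hence $L\le\log|\mu_1|+O(\ell^{-50})$.

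The reverse inequality also holds. If $|\mu_1|-|\mu_2|=O(\ell^{-50})$, it follows from $L\ge0$. Otherwise the cone $|v_2|\le|v_1|$ is invariant, and on it $v_1$ is multiplied by at least $|\mu_1|-O(\ell^{-50})$ at each step.

Consequently $\|A^n\|\le C\ell$ for $n\le\ell$, and $n$-step products of $A+F$ equal $A^n+O(\ell^{-97})$. Thus $S_n(y)=B(y+n\alpha)A^nB(y)^{-1}+O(\ell^{-95})$. Truncate the Fourier series of the first factor at degree $D$, and expand $A^n$ in $\mu_1^n$ and $\mu_2^n$. ∎

Because there are only two families $f_1,f_2$, each exponential change of scale costs at most a factor of two. To state this, let $M_I(m)$ be the maximum of $[u]_J^2$ over intervals $J\subset I$ of length $m$.

**Lemma 5.** *There is $\kappa\ge1$ such that, if $|I|=\ell$ is large, $\ell L(E)\le1$ and $m=\lceil(\log\ell)^\kappa\rceil$, every solution satisfies*
$$M_I(m)\le\Big(2+\frac C{\log\ell}\Big)M_I(\lfloor\ell^{1/4}\rfloor),\qquad M_I(m)\le C[u]_I^2 .$$

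*Proof.* Translate $I$ to $[0,\ell-1]$. Let $f=f_1+f_2$ and $\epsilon=1/\log\ell$, and choose $\kappa$ so that $m\ge D^{\tau+1}\log\ell$. We will find $Q$ such that:

1. $[f]_J^2\le(2+O(\epsilon))Q$ for all $J$ of length $m$;
2. $[f]_J^2\ge(1-O(\epsilon))Q$ for some $J$ of length $\lfloor\ell^{1/4}\rfloor$;
3. $[f]_I^2\ge cQ$.

Property 1 implies $[u]_I^2\le CQ$. So the error in Lemma 4 is harmless, and the lemma follows from these three properties. Put $\delta=\min_{|k|\le2D}\|\xi_1-\xi_2+k\alpha\|_{\mathbb T}$.

*Case $\delta\ge\ell^{-1/2}$.* Let $q(n)=\sum_{i,k}e^{2\sigma_in}|a_{ik}|^2$ and $Q=\max_Iq$. Then $q\ge cQ$ on $I$. On an interval of length at most $\ell^{3/4}$, freezing the factors $e^{\sigma_in}$ changes $f$ by $O(D^{1/2}\ell^{-1/4}Q^{1/2})$.

Applying (3) to $f_1$ and $f_2$ separately, and using $[f]_J^2\le2[f_1]_J^2+2[f_2]_J^2$, gives property 1. On intervals of length $\lfloor\ell^{3/4}\rfloor$, (3) applies to all the frequencies together and gives $[f]_J^2=(1+O(\epsilon))q(n)$ for $n\in J$. Subdividing such an interval gives property 2, and tiling $I$ gives property 3.

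*Case $\delta<\ell^{-1/2}$.* After shifting the index $k$ in $f_2$,
$$f(n)=e(n\xi_1)\sum_{|k|\le3D}z_k(n)e(kn\alpha),\qquad z(t)=e^{\zeta_1t}v_1+e^{\zeta_2t}v_2 .$$
Here $v_1,v_2$ are constant vectors, $\zeta_1=\sigma_1$ and $\zeta_2=\sigma_2\pm2\pi i\delta$. Put $Q=\max_{[0,\ell-1]}|z|^2$.

Each $z_k$ solves $z''=(\zeta_1+\zeta_2)z'-\zeta_1\zeta_2z$. Consider an interval of length $s$ with $s|\zeta_i|\le C$. Rescaling it to unit length and using compactness of the set of coefficients gives
$$\max(|z|^2+s^2|z'|^2)\le Cs^{-1}\textstyle\int|z|^2 .$$
With $s=\ell^{1/2}$ we get $|z'|\le C\ell^{-1/2}Q^{1/2}$.

The mean of $|z|^2$ over the whole interval is at least $cQ$. If $\ell\delta$ is bounded, take $s=\ell-1$ above. If $\ell\delta$ exceeds a large constant, the cross term in $\int|z|^2$ is at most half of the diagonal terms.

Freezing $z$ and applying (3) now gives $[f]_J^2=|z(n)|^2+O(\epsilon Q)$ whenever $n\in J$ and $m\le|J|\le\ell^{1/4}$. All three properties follow. ∎

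*Proof of Theorem 1(a), upper bound.* We may assume that $\ell=\lfloor\ell_p\rfloor$ is large. Choose $I\subset[1,N]$ of length $\ell$ containing a maximum of $|\psi_p|$. Set $m_1=\lceil(\log\ell)^\kappa\rceil$ and $m_{i+1}=\lceil(4\log m_i)^\kappa\rceil$.

Lemma 5 on $I$ gives $M_I(m_1)\le C/\ell$. Applied to the subintervals of length $m_i^4$, it gives
$$M_I(m_{i+1})\le(2+C/\log m_i)\,M_I(m_i).$$
Stop at the first $m_s$ below a large constant. Then $s\le\log^*\ell+1$, and $\sum_{i<s}1/\log m_i$ is bounded. Hence $\|\psi_p\|_\infty^2\le m_sM_I(m_s)\le C2^{\log^*\ell}/\ell$.

*Lower bound.* Write $L=L(E_p)$. If $L\le7/N$, use $\|\psi_p\|_\infty^2\ge1/N$. If $L$ exceeds a small constant, use (7) together with
$$\operatorname{dist}(E_p,\Sigma)^2\le\psi_p(1)^2+\psi_p(N)^2,$$
which follows by extending $\psi_p$ by zero.

Otherwise, cut the chain into blocks of length $b=\lceil2/L\rceil$ and a shorter remainder. Apply Lemma 4 to three consecutive blocks $I_1,I_2,I_3$. By (3) on short subintervals, moving one block to the right multiplies $[f_1]$ by $e^2+o(1)$ and $[f_2]$ by $e^{-2}+o(1)$, as $L\to0$. Therefore
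$$[f]_{I_1}+[f]_{I_3}\ge7\big([f_1]_{I_2}+[f_2]_{I_2}\big),\qquad\text{and so}\qquad[\psi_p]_{I_1}+[\psi_p]_{I_3}\ge6[\psi_p]_{I_2}.$$
Squaring and summing shows that the interior blocks carry at most $1/9$ of the mass. The rest lies on at most $3b$ sites, so $\|\psi_p\|_\infty^2\ge cL$. ∎

*Proof of Theorem 1(b).* By (7), an eigenvalue with $L(E_p)>1/N$ lies in a bounded gap of length at least $cN^{-6}$. By (F4) there are $O(\log N)$ such gaps. Each contains at most two eigenvalues. Otherwise some combination $f\neq0$ of three eigenvectors would vanish at $1$ and $N$. Extended by zero, it would satisfy $\|(H-E)f\|<\operatorname{dist}(E,\Sigma)\|f\|$ at the midpoint $E$ of the gap, which is impossible. ∎

We now show that the iterated logarithm really occurs. The construction uses the reflection argument of Jitomirskaya and Simon [15] and produces a mirror hierarchy of the kind found in [5].

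**Lemma 6.** *Let $\Lambda>1$. There are a phase $x$, an energy $E_*\in\Sigma_\Lambda$, integers $k_j\to\infty$, and real sequences $\Phi_j$ supported in $[-r_j,r_j]$, where $r_j=\lceil\log^2k_j\rceil$, with the following properties. Put $\eta_j=e^{-c_0r_j/2}$ and $U_j(y)=\sum_n\Phi_j(n)e(ny)$. Then:*

*(i) $r_{j+1}\le k_j^3$, and $\|2x+k\alpha\|_{\mathbb T}\ge ck_j^{-\tau}$ for $|k|<k_j$;*

*(ii) $\|(H^\Lambda_x-E_*)\Phi_j\|_1\le4\eta_j$;*

*(iii) $\|\Phi_j\|_\infty\le C$, $\|\Phi_j\|_2^2\asymp2^j$ and $\max|U_j|\ge c2^j$.*

*Proof.* Fix a large $K$ and then a large even $k_1$. By Dirichlet's principle, choose an even $k_{j+1}\in(k_j,5e^{Kk_j}]$ with $\|(k_{j+1}-k_j)\alpha\|_{\mathbb T}\le\frac12e^{-Kk_j}$. By (1), $k_{j+1}\ge e^{k_j}$, so $k_j^2\le r_{j+1}\le k_j^3$. The points $-k_j\alpha$ converge modulo 1 to a limit $2x$, and
$$\|2x+k_j\alpha\|_{\mathbb T}\le e^{-Kk_j}.\tag{8}$$
Together with (1), this gives (i).

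The orthonormal eigenvectors $\chi$ of $H_x^\Lambda$ on a box around the origin satisfy $\sum_\chi\chi(0)^2=1$ and $\sum_\chi\sum_n\chi(n)^2(1+|n|)^{-2}<3$. So one of them obeys $|\chi(n)|\le2(1+|n|)|\chi(0)|$ for all $n$. Letting the box grow along a subsequence gives a real solution $\Phi$ with $\Phi(0)=1$ and $|\Phi(n)|\le2(1+|n|)$. Its energy $E_*$ lies in $\Sigma_\Lambda$ by (F2).

Put $\tilde\Phi(n)=\Phi(k_j-n)$. By (8), it solves an equation whose potential differs from that of $\Phi$ by $O(e^{-Kk_j})$. Consider the Wronskian $\mathcal W(n)=\Phi(n+1)\tilde\Phi(n)-\Phi(n)\tilde\Phi(n+1)$, and let $k=\lceil Kk_j/c_0\rceil$.

On $[-9k,9k]$, the Wronskian changes by $O(k^2e^{-Kk_j})$ per step. Lemma 2, applied to $\Phi/(30k)$, gives two adjacent sites in this interval at which $|\Phi|\le30ke^{-Kk_j}$. Hence, at $a=k_j/2$,
$$|\Phi(a)|\,|\Phi(a+1)-\Phi(a-1)|=|\mathcal W(a)|\le e^{-Kk_j/2}.$$
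One of the two factors is at most $e^{-Kk_j/4}$. If it is the first, the eigenvalue equation shows that $\Phi+\tilde\Phi$ is $O(e^{-Kk_j/4})$ at $a$ and $a+1$. If it is the second, the same holds for $\Phi-\tilde\Phi$.

Propagating over $O(k_j)$ sites costs a factor $e^{Ck_j}$, with $C$ independent of $K$. For large $K$ there is therefore a sign $s_j$ with
$$|\Phi(k_j-n)-s_j\Phi(n)|\le e^{-k_j}\qquad(|n|\le k_j).\tag{9}$$

In particular $|\Phi|\ge1/2$ at both $0$ and $k_j$. Lemma 2 at scale $r_j$, applied to $\Phi/(3k_j^3)$, excludes a third large site:
$$|\Phi(n)|\le\eta_j\qquad\text{if }r_j\le|n|\le k_j^3\text{ and }|n-k_j|\ge r_j .\tag{10}$$
Let $\Phi_j$ be the restriction of $\Phi$ to $[-r_j,r_j]$. Then (10) gives (ii), and (9) and (10) give
$$\big\|\Phi_{j+1}-\Phi_j-s_j\Phi_j(k_j-\cdot)\big\|_1\le1/k_j .$$
The two copies of $\Phi_j$ have disjoint supports, and $\sum1/k_j<\infty$. This proves the first two claims of (iii).

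For the last claim, note that $U_{j+1}(y)=U_j(y)+s_je(k_jy)\overline{U_j(y)}+O(1/k_j)$. Within $1/k_j$ of a maximum of $|U_j|$, the factor $e(k_jy)$ takes every unimodular value. Over that distance $U_j$ changes by $O(r_j/k_j)\max|U_j|$, by Bernstein's inequality. Hence $\max|U_{j+1}|\ge(2-Cr_j/k_j)\max|U_j|$, and $\sum r_j/k_j<\infty$. ∎

*Proof of Theorems 1(c) and 2(b).* Fix a dual pair $\lambda<1<\Lambda=1/\lambda$. The circuit has coupling $\lambda$ in Theorem 1 and $\Lambda$ in Theorem 2. For a large constant $K_1$, take the largest $j$ with $b:=\lceil e^{K_1r_j}\rceil\le\log N$. Since $r_{i+1}\le e^{r_i}$ by (i), we have $j\ge\log^*N-C$.

Write $r=r_j$, $\eta=\eta_j$ and $T=k_j^{\tau+1}$, so that $T\le b$. Call a quantity *negligible* if it is smaller than every fixed power of $1/k_j$ as $j\to\infty$. For example, $\eta^{1/2}$ is negligible.

*Step 1: solutions near $\lambda E_*$.* Let $|E-\lambda E_*|\le\eta^{1/2}$, let $y$ be any phase, and let $J$ be an interval of length $T$. By (4) and (ii), the function $w(n)=e(nx)U_j(y+n\alpha)$ solves $H^\lambda_yw=Ew$ up to a negligible error. By (7), any such approximate solution is negligibly close on $J$ to an exact one. By (3) and (i),
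$$[\beta_1w+\beta_2\bar w]_J^2=(1+o(1))(|\beta_1|^2+|\beta_2|^2)\|\Phi_j\|_2^2 .\tag{11}$$
The exact solutions near $w$ and $\bar w$ therefore form a basis. So every solution equals $\beta_1w+\beta_2\bar w$ on $J$, up to a negligible multiple of $|\beta_1|+|\beta_2|$.

*Step 2: many eigenvalues are nearby.* In either phase, every block of $b$ sites supports a vector $f\ne0$ with $\|(H-E')f\|_2\le\eta^{1/2}\|f\|_2$, where $E'=\lambda E_*$ or $E'=E_*$ respectively.

For coupling $\lambda$, restrict $w$ to the block. Then $\|f\|_2^2\ge b/2$, and the squared error is $O(b\eta^2+r^2)$. For coupling $\Lambda$, take $f=\Phi_j(\cdot-m)$, where (F1) supplies a site $m$ in the middle third of the block with $\|\theta+m\alpha-x\|_{\mathbb T}\le\eta$.

Placing the blocks two sites apart and using the min-max principle, we find at least $cN/\log N$ eigenvalues of $H_N$ within $\eta^{1/2}$ of $E'$.

*Step 3: the conducting phase.* Let $u$ be a real solution as in Step 1, so that $\beta_2=\bar\beta_1$. Let $y_0$ maximize $|U_j|$, and let $\mathcal F\ge0$ be the Fejér kernel of order $r^2$. Average $u(n)e(-nx)\mathcal F(y+n\alpha-y_0)$ over $J$.

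By (1) and (i), all nonzero frequencies together contribute $O(|\beta_1|r^C/k_j)$. The zero frequency contributes
$$\beta_1\sum_k(1-|k|/r^2)\Phi_j(k)e(ky_0)=\beta_1\big(U_j(y_0)+O(1)\big).$$
The average of $\mathcal F(y+n\alpha-y_0)$ itself is $1+o(1)$. Hence $\max_J|u|\ge c2^j|\beta_1|$, and (11) gives $\max_Ju^2\ge c2^j[u]_J^2$.

Every normalized mode has $[\psi_p]_J^2\ge1/(2N)$ on some $J\subset[1,N]$ of length $T$. So each mode from Step 2 has $\|\psi_p\|_\infty^2\ge c2^j/N$. Discarding the $O(\log N)$ edge modes proves Theorem 1(c).

*Step 4: the insulating phase.* By Theorem 2(a) and $\sum_p\psi_p(n)^2=1$, at most $Cr2^{\log^*N}$ modes have a maximum within $10r$ of an end. Discard these. For any other mode from Step 2, let $m$ be a maximum of $|\psi_p|$ and put $x'=\theta+m\alpha$. Truncate $\psi_p(m+\cdot)/\psi_p(m)$ as in (5), at scale $r$, to obtain $\Psi$.

By (4), the function $v(n)=\sum_k\Psi(k)e(n(x'+k\alpha))$ solves $H^\lambda_0v=\lambda E_*v$ up to a negligible error. By Step 1, $v=\beta_1w+\beta_2\bar w$ on $J$, up to a negligible multiple of $1+|\beta_1|+|\beta_2|$.

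The average of $v(n)e(-nx')$ over $J$ is $\Psi(0)+o(1)=1+o(1)$. The corresponding averages of $w$ and $\bar w$ are at most $\|\Phi_j\|_\infty+o(1)\le C$ in modulus. Indeed, in each of them at most one frequency lies within $\frac12\gamma(2r)^{-\tau}$ of $x'$. Thus $|\beta_1|+|\beta_2|\ge c$. By (3) and (11),
$$\|\psi_p\|_\infty^{-2}\ge\|\Psi\|_2^2=(1+o(1))[v]_J^2\ge c2^j .$$
This proves Theorem 2(b). ∎

Finally we consider the ladder of [10]. It has horizontal, diagonal and vertical capacitors $C_H>C_D>0$ and $C_V$, and both strands carry the same modulation. We fix $C_0>W+C_V+2C_H+2C_D$. As in the tight-binding ladder [16], the admittance matrix splits into even and odd modes $\psi\otimes(1,\pm1)/\sqrt2$. These sectors are chains with coupling capacitance $C_H\pm C_D$ and offset $C_0\mp C_V$.

Maximizing the impedance over both ports again gives $Z_p\asymp\|\psi\|_\infty^2$. For even modes this is (2). For odd modes, use the two ends of the rung at the peak. Applying Theorems 1 and 2 in each sector gives the following.

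**Corollary.** *Put $W_\pm=2(C_H\pm C_D)$. Both sectors obey Theorem 1 if $0<W<W_-$, and both obey Theorem 2 if $W>W_+$. If $W_-<W<W_+$, the even modes obey Theorem 1 and the odd modes obey Theorem 2. In this mixed phase, for all large $N$ and all phases,*
$$\frac{\min\{Z_p:\ p\text{ odd mode}\}}{\max\{Z_p:\ p\text{ even bulk mode}\}}\asymp\frac{N}{4^{\log^*N}} .$$

In summary, the impedance transition seen numerically in [10] holds mode by mode, in the chain and in the ladder, apart from $O(\log N)$ edge modes on the conducting side. The impedance of an edge mode is set by its Lyapunov exponent rather than by $N$. The worst-case values are $2^{\log^*N}/N$ and $2^{-\log^*N}$, with one factor of two for each level of nested resonances. Since $\log^*N\le4$ for $N\le10^{10^6}$, this correction is invisible in practice, but it cannot be removed from the bounds. The constants are not computed here, and the critical couplings and the circuit with next-nearest-neighbor capacitors are not covered.

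---

[1] P. G. Harper, Proc. Phys. Soc. A **68**, 874 (1955); S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[2] S. Jitomirskaya, Ann. of Math. **150**, 1159 (1999).

[3] A. Avila and S. Jitomirskaya, J. Eur. Math. Soc. **12**, 93 (2010); arXiv:0805.1761.

[4] *Cumulative resonances of the almost Mathieu operators*, arXiv:2612.21322; *The complete arithmetic transition for the almost Mathieu operator*, arXiv:2612.23167.

[5] S. Jitomirskaya and W. Liu, arXiv:1802.00781.

[6] L. Ge, J. You and Q. Zhou, arXiv:2407.05490.

[7] R. Han, W. Schlag and F. Yang, arXiv:2611.31904.

[8] C. H. Lee *et al.*, Commun. Phys. **1**, 39 (2018).

[9] S. Franca *et al.*, arXiv:2309.16432.

[10] S. Ganguly and S. K. Maiti, arXiv:2303.15983.

[11] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, 1974), Chap. 2.

[12] J. Bourgain and S. Jitomirskaya, J. Stat. Phys. **108**, 1203 (2002).

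[13] M. Leguil, J. You, Z. Zhao and Q. Zhou, arXiv:1712.04700.

[14] L. H. Eliasson, Commun. Math. Phys. **146**, 447 (1992).

[15] S. Jitomirskaya and B. Simon, Commun. Math. Phys. **165**, 201 (1994).

[16] M. Rossignolo and L. Dell'Anna, arXiv:1804.03086.
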